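\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\vc#1{{\bar #1}}
\def\one{\mathbf{1}}

\begin{document}
\title{Short proofs for shortened-$1$-perfect-like codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
We simplify the proofs of the two main theorems of Shi, Wu, and Krotov on codes with the parameters of shortened Hamming codes. First, we obtain their bound for multifold packings of radius-$1$ balls from one matrix identity. Second, for every $m\ge3$ and $n=(4^m-4)/3$, we partition the quaternary Hamming space into $(n,4^{n-m},3)_4$ codes, one of which is not a shortened $1$-perfect code. The example comes from reading a Latin square of order $4$ by columns instead of rows and making one switching. Its verification needs no large tables and no induction on $m$.
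\end{abstract}

\section{Introduction}

This paper concerns codes, linear or not, with the parameters $(n=(q^m-q)/(q-1),q^{n-m},3)_q$ of a shortened Hamming code. One may ask whether a larger code of this length and distance exists, and whether each code with these parameters comes from a $1$-perfect code.

For $q=2$, optimality was proved by Best and Brouwer~\cite{BB}, even after three shortenings, and their bound was carried over to multifold packings by Krotov and Potapov~\cite{KP}. The lengthening problem is due to Etzion and Vardy~\cite{EV}. In the binary case, it has a positive answer for one shortening~\cite{Bla} and a negative answer for two or three~\cite{OP,KOP}.

For $q>2$, optimality was stated in~\cite{BHOS}. Shi, Wu, and Krotov~\cite[Theorem~III.3]{SWK} proved it as a special case of a linear-programming bound for multifold packings. They also showed~\cite[Theorem~IV.3]{SWK} that for $q=4$ and every $m\ge3$, lengthening can fail. Their proof of this second theorem, the only one we know, starts with a partition of $H(4,4)$ into sixteen MDS codes, listed in a $16\times16$ table. Three more tables of that size, together with a uniqueness property stated without proof, show that the partition cannot be lengthened. A criterion for lengthening concatenated codes and an induction on $m$ finish the argument.

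Our aim is to prove both theorems in full with less work. For the bound, we keep the quadratic polynomial of~\cite{SWK} but evaluate it at the adjacency matrix. One factorization then replaces the Krawtchouk polynomials and the estimate of the distance distribution. The main simplification is in the second theorem. We keep the plan of reducing it to a partition of $H(4,4)$, but we build the partition from codes given by two equations each. Their parameters, their possible lengthenings, and the final contradiction can all be read from these equations. A single syndrome map then gives the codes for all $m$.

Section~\ref{s:def} fixes the terminology. The packing bound is Theorem~\ref{th:bound} in Section~\ref{s:pack}. Section~\ref{s:main} leads to the non-lengthenable codes, Theorem~\ref{th:main}, and Section~\ref{s:end} closes with some remarks. No result of~\cite{SWK} is used in the proofs.

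\section{Preliminaries}\label{s:def}

The vertices of the \emph{Hamming graph} $H(n,q)$ are the words of length $n$ over $q$ symbols. The \emph{distance} $d(\vc u,\vc v)$ counts the positions where $\vc u$ and $\vc v$ differ, and words at distance $1$ are adjacent. The graph is the Cartesian product of $n$ complete graphs, each with eigenvalues $q-1$ and $-1$. So its eigenvalues are $n(q-1)-qi$, $i=0,\ldots,n$. We write $\vc u\vc v$ for the concatenation of two words.

An $(n,M,d)_q$ \emph{code} is a set of $M$ vertices with minimum distance $d$. For a positive integer $\lambda$, a multiset of vertices is a \emph{$\lambda$-fold $1$-packing} if each ball of radius $1$ contains at most $\lambda$ of its elements, counted with multiplicity. A code is \emph{$1$-perfect} if each such ball contains exactly one codeword; distinct codewords are then at distance at least $3$.

To \emph{shorten} a code, we keep the codewords with a given symbol in a given position and delete that position. Isometries preserve $1$-perfect codes, so every shortened $1$-perfect code can be written as $\{\vc w:\ \vc w0\in P\}$ with $P$ $1$-perfect.

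A \emph{hole} of a code is a word at distance at least $2$ from all codewords. A \emph{coloring} of a quaternary code gives each of its holes one of three colors, so that distinct holes of the same color are at distance at least $3$. Colorings of this kind are the usual test for lengthening; see \cite[Corollary~5]{KOP} and \cite[Section~IV-C]{SWK}.

\section{The bound for multifold packings}\label{s:pack}

The following theorem is stated in~\cite{SWK} for $n\equiv q\bmod q^2$. As in the proof given there, only the divisibility of $n$ by $q$ matters.

\begin{theorem}\label{th:bound}
Let $q>2$ divide $n$, and let $C$ be a $\lambda$-fold $1$-packing in $H(n,q)$. Then
$$|C|\le\frac{q^n\big((n+1)\lambda-1\big)}{n^2(q-1)+nq}.$$
If $q$, $n$, and $\lambda$ are even, then
$$|C|\le\frac{q^n\big((n+1)(q-1)\lambda-q\big)}{n(q-1)\big(n(q-1)+q\big)}.$$
A packing that attains the applicable bound has no repeated codewords.
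\end{theorem}

\begin{proof}
Assume that $C$ is nonempty, and let $f$ be its vector of multiplicities. Let $A$ be the adjacency matrix of $H(n,q)$, let $k:=n(q-1)$ be the degree, and put
\begin{equation}\label{eq:Q}
Q:=A(A+qI)=\big(A+(q-1)I\big)(A+I)-(q-1)I.
\end{equation}
Each eigenvalue of $A$ is $qj$ for an integer $j$, and the corresponding eigenvalue of $Q$ is $q^2j(j+1)\ge0$. Also, $Q\one=k(k+q)\one$ for the all-one vector $\one$. Hence $g^{\mathsf T}Qg\ge0$ for $g:=f-q^{-n}|C|\one$, which reads
\begin{equation}\label{eq:avg}
|C|\le\frac{q^n}{k(k+q)}\cdot\frac{f^{\mathsf T}Qf}{|C|}.
\end{equation}
The last fraction is the average of $Qf$ over the multiset $C$.

The packing condition is $(A+I)f\le\lambda\one$, entrywise. The matrix $A+(q-1)I$ has nonnegative entries and row sums $(n+1)(q-1)$, so \eqref{eq:Q} gives
\begin{equation}\label{eq:loc}
Qf\le(q-1)\big((n+1)\lambda\one-f\big).
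\end{equation}
At a codeword, $Qf$ is therefore at most
$$N:=(q-1)\big((n+1)\lambda-1\big),$$
and \eqref{eq:avg} gives the first bound.

The nonzero entries of $Q$ are $k$, $2(q-1)$, and $2$, at distances $0$, $1$, and $2$. If $q$, $n$, and $\lambda$ are even, these entries are even and $N$ is odd. So $N$ can be replaced by $N-1$, which gives the second bound.

At a repeated codeword, \eqref{eq:loc} gives $Qf\le N-(q-1)\le N-2$, and the bound is strict in both cases.
\end{proof}

The same matrix gives \cite[Theorem~III.5]{SWK}.

\begin{corollary}
If, in addition, no two codewords of $C$ are adjacent, then $|C|\le\lambda q^n/(n(q-1)+q)$.
\end{corollary}
\begin{proof}
At a codeword, $Af$ vanishes, so $Qf=A(A+I)f\le k\lambda$ there. Apply \eqref{eq:avg}.
\end{proof}

\section{Shortened-$1$-perfect-like codes that cannot be lengthened}\label{s:main}

In this section, the alphabet is the field $F=\{0,1,2,3\}$ of order $4$, where $2=\omega$ and $3=\omega^2=\omega+1$. In particular, adding $1$ exchanges $0$ with $1$ and $2$ with $3$.

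Call a partition of $H(4,4)$ into sixteen $(4,16,3)_4$ codes \emph{colorable} if its codes have colorings such that no word receives the same color from two different codes. We first show that a non-colorable partition suffices for all lengths, and then construct one.

\subsection{Concatenation in one step}

The next construction is a syndrome form of the concatenation of Heden~\cite{Hed}, Solov'eva~\cite{Sol}, and Romanov~\cite{Rom}. The use of words at mutual distance $2$ in its proof is taken from \cite[Theorem~IV.2]{SWK}.

\begin{lemma}\label{l:concat}
Suppose that some partition of $H(4,4)$ into $(4,16,3)_4$ codes is not colorable. Then for $m\ge3$ and $n=(4^m-4)/3$, the space $H(n,4)$ has a partition into $(n,4^{n-m},3)_4$ codes, one of which is not a shortened $1$-perfect code.
\end{lemma}

\begin{proof}
Fix a two-dimensional subspace $W$ of $F^m$ and a vector $p\notin W$. Index the given partition as $(B_s)_{s\in W}$, and put $\varphi(\vc u):=s$ for $\vc u\in B_s$. Form a matrix $G$ by taking one nonzero column from each of the $(4^m-16)/3=n-4$ one-dimensional subspaces not contained in $W$. The sixteen vectors $p+s$, $s\in W$, are pairwise non-proportional, so we may include them among the columns. Define
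$$\Phi(\vc u\vc v):=\varphi(\vc u)+G\vc v,\qquad \vc u\in F^4,\quad \vc v\in F^{n-4}.$$

The fibers of $\Phi$ partition $H(n,4)$. Each has size $4^{n-m}$, since the columns of $G$ span $F^m$. Take distinct words $\vc u\vc v$ and $\vc u'\vc v'$ in one fiber.
\begin{itemize}
\item If $\vc v=\vc v'$, then $\vc u$ and $\vc u'$ lie in the same $B_s$, so $d(\vc u,\vc u')\ge3$.
\item If $\vc u=\vc u'$, then $G\vc v=G\vc v'$. Any two columns are independent, so $d(\vc v,\vc v')\ge3$.
\item Otherwise, $d(\vc u,\vc u')\ge1$ and $d(\vc v,\vc v')\ge2$, because $G(\vc v-\vc v')$ lies in $W$ and no column does.
\end{itemize}
Distance $3$ is attained in the first case, so each fiber is an $(n,4^{n-m},3)_4$ code.

Suppose that $S:=\Phi^{-1}(p)$ equals $\{\vc w:\ \vc w0\in P\}$ for a $1$-perfect code $P$. For a hole $\vc w$ of $S$, the word of $P$ within distance $1$ from $\vc w0$ cannot end in $0$. So it is $\vc w$ followed by one of $1$, $2$, $3$; let this symbol be the color of $\vc w$. This is a coloring of $S$, since distinct words of $P$ are at distance at least $3$.

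Let $\vc e_s$ be the unit word with $G\vc e_s=p+s$. Then $\vc u\vc e_s\in S$ if and only if $\vc u\in B_s$, while changing one symbol of $\vc e_s$ moves the value of $\Phi$ out of $p+W$. Hence, if $\vc u$ is a hole of $B_s$, then $\vc u\vc e_s$ is a hole of $S$. Giving $\vc u$ the color of $\vc u\vc e_s$, we get a coloring of $B_s$. A common hole of $B_s$ and $B_{s'}$, $s\ne s'$, receives different colors from them, as $d(\vc u\vc e_s,\vc u\vc e_{s'})=2$. So the partition is colorable, a contradiction.
\end{proof}

\subsection{MDS codes from permutations}

For a word $abcz\in F^4$, put
\begin{align*}
x&:=a+b+c,\\
y&:=a+\omega b+\omega^2c,\\
t&:=a+\omega^2b+\omega c.
\end{align*}
The map $(a,b,c)\mapsto(x,y,t)$ has a Vandermonde matrix, so it is a bijection; note that $a=x+y+t$. The \emph{cell} $(x,y,z)$ is the set of four words with the given values of $x$, $y$, and $z$. On each cell, $a$ takes all four values.

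For $i\in F$ and a permutation $\pi$ of $F$, define
\begin{align*}
R(i,\pi)&:=\{abcz:\ y=i,\ z=\pi(x)\},\\
K(i,\pi)&:=\{abcz:\ x=i,\ z=\pi(y)\}.
\end{align*}
Each of these sets is a union of four cells. A \emph{stack} is a family $(R(i,\pi))_{i\in F}$, or its image under an isometry of $H(4,4)$. The isometry $(a,b,c,z)\mapsto(a,\omega^2c,\omega b,z)$ exchanges $x$ and $y$, so $(K(i,\pi))_{i\in F}$ is a stack too.

The next lemma supplies the uniqueness property stated in \cite[Section~IV-B]{SWK}, in the form we need.

\begin{lemma}\label{l:stack}
Each member $B$ of a stack is a $(4,16,3)_4$ code, and the other three members consist of holes of $B$. Every coloring of $B$ is constant on each of these three members and gives them three different colors.
\end{lemma}

\begin{proof}
We may assume $B=R(i,\pi)$. Two distinct words of $B$ have the same $y$, so they differ in at least two of $a$, $b$, $c$. If they differ in exactly two, then they differ in $x$, and hence in $z$, because $(1,1)$, $(1,\omega)$, $(1,\omega^2)$ are pairwise independent. So $B$ has minimum distance $3$. The union of the stack is given by $z=\pi(a+b+c)$ and contains no adjacent words. So its words outside $B$ are holes of $B$.

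Now take a coloring of $B$. For a fixed $x$, arrange the twelve words with $z=\pi(x)$ and $y\ne i$ in a $3\times4$ array, with rows indexed by $y$ and columns by $t$. Two of them with the same color differ in each of $a$, $b$, $c$. The three differences are nonzero and sum to $0$, so they form a multiple of $(1,\omega,\omega^2)$ or of $(1,\omega^2,\omega)$. The two words then agree in $y$ or in $t$, respectively. It follows that the words of one color lie in a single row or a single column. As three colors cover twelve words, each color fills a row.

Thus the color is $\kappa_x(y)$, where $\kappa_x$ is a bijection from $F\setminus\{i\}$ to the colors. Let $x'\ne x$, and let $y,y'\in F\setminus\{i\}$ be distinct. The ratio $(y'-y)/(x'-x)$ is $1$, $\omega$, or $\omega^2$, so we can pass from $(x,y)$ to $(x',y')$ by changing one of $a$, $b$, $c$. After adjusting $z$, we have two holes at distance $2$. Hence $\kappa_x(y)\ne\kappa_{x'}(y')$ for both choices of $y'$, which forces $\kappa_x(y)=\kappa_{x'}(y)$.
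\end{proof}

\subsection{A non-colorable partition}

Write a permutation $\pi$ as the string $\pi(0)\pi(1)\pi(2)\pi(3)$, and consider the table
$$
\begin{array}{c|c|ccc}
i=0&\mathbf{1032}&\mathbf{0123}&2301&3210\\
i=1&\mathbf{3201}&\mathbf{1032}&0123&2310\\
i=2&\mathbf{2310}&\mathbf{0231}&1023&3102\\
i=3&\mathbf{0123}&1032&2301&3210
\end{array}
$$
In each line, the four permutations take different values at every argument. So the sixteen codes $R(i,\pi)$, with $\pi$ in line $i$, partition $H(4,4)$. Only the bold entries matter; any other completion of the lines would serve. We change this partition in two places.

\emph{Rows to columns.} The four leftmost permutations are the rows of a Latin square. Their codes together consist of the words in which $z$ is the entry in row $y$ and column $x$ of this square. Reading the square by columns, we replace these four codes by
$$K(0,1320),\ K(1,0231),\ K(2,3012),\ K(3,2103).$$

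\emph{One switching.} Let $\theta$ be the isometry that exchanges the symbols $2$ and $3$ in the first position. It fixes the words with $a\in\{0,1\}$, and it adds $1$ to $a$, $x$, and $y$ in all other words. So it preserves the set
$$R(0,0123)\cup R(1,1032)=\{abcz:\ y\in\{0,1\},\ z=x+y\}.$$
We replace these two codes by their images under $\theta$.

The result, $\mathcal B$, is a partition of $H(4,4)$ into $(4,16,3)_4$ codes, by Lemma~\ref{l:stack}. Switching goes back to Vasil'ev~\cite{Vas}. Its use here was suggested by examining the table in~\cite{SWK}, and the way of forcing colors through intersections, used below, also comes from that paper.

\begin{lemma}\label{l:part}
The partition $\mathcal B$ is not colorable.
\end{lemma}

\begin{proof}
Suppose it is. The codes $T(i):=\theta R(i,0123)$, $i\in F$, form a stack, and $T(0)\in\mathcal B$. Call \emph{red} the color that $T(2)$ receives from $T(0)$. By Lemma~\ref{l:stack}, each code of $\mathcal B$ colors exactly one of the other members of its stack red. The red members for different codes are disjoint.

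Since $a$ takes all values on each cell, $T(2)$ meets each of the cells
$$(x,2,x),\quad(x,3,x+1),\qquad x\in F.$$
So it meets $K(j,\pi)$ whenever $j=\pi(2)$ or $j=\pi(3)+1$.

For the code $K(2,3012)$, this excludes $j=1$ and $j=3$, so its red member is $K(0,3012)$. For the code $K(3,2103)$, it excludes $j=0$ and $j=2$, so its red member is $K(1,2103)$.

Now no red member is left for the code $R(2,0231)\in\mathcal B$:
\begin{itemize}
\item $R(0,0231)$ meets $K(1,2103)$ in the cell $(1,0,2)$;
\item $R(1,0231)$ meets $K(0,3012)$ in the cell $(0,1,0)$;
\item $R(3,0231)$ meets $T(2)$ in the cell $(2,3,3)$.
\end{itemize}
This is a contradiction.
\end{proof}

We have arrived at \cite[Theorem~IV.3]{SWK}.

\begin{theorem}\label{th:main}
Let $m\ge3$ and $n=(4^m-4)/3$. The vertex set of $H(n,4)$ can be partitioned into $(n,4^{n-m},3)_4$ codes, at least one of which is not a shortened $1$-perfect code.
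\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:concat} to the partition of Lemma~\ref{l:part}.
\end{proof}

\section{Concluding remarks}\label{s:end}

The example can be pictured in the $4\times4\times4$ cube of cells. Choosing the members of one color amounts to sliding every code $R(i,\pi)$ along the $y$-axis and every code $K(i,\pi)$ along the $x$-axis, so that each code moves and no two overlap. The switching ties together parts of two parallel planes, which must then slide as one piece. A single position of this piece fixes two columns of the Latin square, and together they leave no room for $R(2,0231)$.

Up to signs, the proof of Lemma~\ref{l:concat} works over any finite field, with $q-1$ colors and a partition of $H(q,q)$. The proof of Lemma~\ref{l:stack}, however, relies on $q=4$. The conjecture of~\cite{SWK} that non-lengthenable codes exist for all prime powers $q>4$ is not decided here, and neither is the ternary case.

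\end{document}
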